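\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Pin}{\mathrm{Pin}^+}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\begin{center}
{\Large\bf Reflection Anomalies of $D=7$ Supergravity\\ on the $\mathbf{S}^1/\mathbb{Z}_2$ Orbifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\begin{quote}
We determine when the reflection that defines the $\mathbf S^1/\Z_2$ orbifold of seven-dimensional $\mathcal N=2$ supergravity with $N$ vector multiplets is anomaly-free. The conditions on the fixed planes require $N$ to be odd. We show that the bulk fermions have a further, non-perturbative anomaly, which the 2--form can cancel only if $N\equiv3\pmod 8$. This holds for every Bianchi identity and every choice of boundary matter. For the Bianchi identities that arise without boundary tensor multiplets we find necessary and sufficient conditions, with arbitrary abelian gauge fluxes included. In the range $N\le19$ only $N=3,11,19$ survive, and all three occur in string theory. For $N=11$ the conditions also restrict the flux lattice. Its determinant must be divisible by $2^{10}$, which is the value for the CHL string.
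\end{quote}

\tableofcontents

\section{Introduction}

In a brane world, anomalies restrict both the matter on the branes and the bulk theory that carries them. The basic example is the construction of Ho\v rava and Witten \cite{HW}, where cancellation on the fixed planes of $\mathbf S^1/\Z_2$ selects the group $E_8$. An orbifold also has to pass a second test. Dividing by a reflection means gauging it, so the reflection must itself be a non-anomalous symmetry of the bulk. For M-theory this was proved much later, by Freed and Hopkins \cite{FH}.

The seven-dimensional version of the Ho\v rava--Witten model was introduced by Gherghetta and Kehagias \cite{GK}. Avramis and Kehagias \cite{AK} extended it to the 2--form theory with $N$ bulk vector multiplets and charged boundary matter, and cancelled the anomalies on the planes by a Green--Schwarz mechanism. Pugh, Sezgin and Stelle \cite{PSS} allowed some bulk vectors to be even under the reflection. The conditions of \cite{AK} force $N$ to be odd, but they have solutions for every odd $N\le61$. The non-perturbative anomalies discussed there are those associated with $\pi_6$ of the boundary gauge group. The anomaly of the reflection is not considered.

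The allowed values of $N$ are of independent interest. String theory is known to realize $N=1,3,5,7,11,19$ \cite{triples}, and string probes together with a form of the distance conjecture give $N\le19$ \cite{KTV}. Assuming an exact parity symmetry and the cobordism conjecture, Montero and Vafa \cite{MV} fixed the rank modulo 8 in nine and eight dimensions. In seven dimensions they found only that $N$ is odd. To our knowledge this is still the strongest congruence available; see the recent account in \cite{BLM}.

In this paper we compute the anomaly of the reflection and decide when the 2--form cancels it. We find that cancellation requires
\begin{equation}
N\equiv3\pmod 8 .
\end{equation}
For the Bianchi identity of \cite{AK} we solve the problem completely. The answer depends on one torsion term in that identity and, when $N\equiv11\pmod{16}$, on the lattice of gauge fluxes. It shows that the modulus 8 is optimal.

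We use the description of parity anomalies by $\eta$-invariants on non-orientable manifolds \cite{Witten,FH}, and the bordism form of the Green--Schwarz mechanism \cite{BDDM,ST}. The closest applications are to eight-dimensional supergravity on spin manifolds \cite{LY} and to discrete anomalies in six dimensions \cite{DT}. Two assumptions are made throughout. The reflection is a gauged symmetry, so that the bulk theory must exist on non-orientable manifolds, as in \cite{MV}. The bulk fields are those of the supergravity, with no added topological sector.

Section 2 describes the bulk theory on non-orientable backgrounds. Section 3 recalls what the fixed planes require. In Section 4 we compute the anomaly and study its cancellation, first without gauge fluxes and then with them. Section 5 collects the conditions and compares them with string theory, and Section 6 contains our conclusions. Appendix A gives our conventions and the properties of $\eta$-invariants that we need. Appendix B constructs a four-manifold used in Section 4.

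\section{7-dimensional $\mathcal N=2$ supergravity}

\subsection{General formalism}

The 2--form version of the theory \cite{BKS,AK} has the fields
\begin{equation}
(g_{MN},\,B_{MN},\,A^I_M,\,\phi^\alpha,\,\phi,\,\psi^i_M,\,\chi^i,\,\theta^{ai}),
\end{equation}
with $I=1,\dots,N+3$ and $a=1,\dots,N$. The index $i$ labels an $Sp(1)$ doublet, and each symplectic Majorana doublet is equivalent to one Dirac spinor.

We take the parity assignments of \cite{AK}. Under $x_7\to-x_7$ the metric, the 2--form and the scalars transform as ordinary tensors, while all vectors acquire an extra minus sign. The gravitino $\psi_\mu$ and the supersymmetry parameter are multiplied by $-\Gamma_7$, and $\chi$ and $\theta^a$ by $+\Gamma_7$. Since $\Gamma_7^2=1$, the appropriate backgrounds are $\Pin$ manifolds.

In \cite{AK} the structure constants of the bulk gauge group are odd as well. We regard them as the value of an odd background field and evaluate the anomaly where this field vanishes. The gauge group is then $U(1)^{N+3}$ and the fermions are neutral. The even gaugings of \cite{PSS} are covered in Section 5.

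\subsection{Non-orientable backgrounds}

Anomalies of the seven-dimensional theory are measured on closed eight-dimensional $\Pin$ manifolds $M$. Let $T$ be the tangent bundle and put
\begin{equation}
L=\det T,\qquad x=w_1(L),\qquad e=c_1(L\otimes\mathbb C).
\end{equation}
Then $2e=0$ and $e\equiv x^2$ modulo 2. The $\Pin$ condition $w_2(T)=0$ says that $T-L$ is spin. With $\lambda=p_1/2$, we define
\begin{equation}
\mu=\lambda(T-L),\qquad w=w_4(T-L)\equiv\mu\pmod 2 ,
\end{equation}
and note that $\lambda(4L)=e^2$. If $S$ is the pinor bundle of the supersymmetry parameter, the gravitino takes values in $S\otimes T$. Because of their opposite sign under the reflection, $\chi$ and $\theta^a$ take values in $S\otimes L$.

The flux of an odd vector is a class $c\in H^2(M;\widetilde\Z)$, where $\widetilde\Z$ denotes the integers twisted by $L$. Equivalently, it is a real plane bundle $V(c)$ with determinant $L$ and Euler class $c$. Using the same letter for the reduction modulo 2, we have
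\begin{equation}\label{V}
w(V(c))=1+x+c,\qquad \Sq^1c=xc,\qquad V(0)=1\oplus L .
\end{equation}
We call such classes \emph{flux classes}. The product of two of them is an ordinary integral class. The $N+3$ fluxes $c^I$ together take values in a lattice $\Lambda\cong\Z^{N+3}$.

\subsection{The Bianchi identity}

The field strength of $B_2$ contains gauge and Lorentz Chern--Simons forms. Globally, its Bianchi identity trivializes a characteristic class $Y\in H^4(M;\Z)$. The class is untwisted because $B_2$ is an ordinary tensor. Its most general form is
\begin{equation}\label{Y}
Y=\kappa\mu+\varepsilon e^2-z,\qquad z=q(c)=\sum_{I\le J}q_{IJ}\,c^Ic^J ,
\end{equation}
with $\kappa,q_{IJ}\in\Z$ and $\varepsilon\in\{0,1\}$.

To see this, observe that the backgrounds are classified by the space $B\mathrm{Spin}\times B(U(1)^{N+3}\rtimes\Z_2)$. The first factor contributes $\mu$. For the second, the Serre spectral sequence over $B\Z_2$ gives the products $c^Ic^J$ and the class $e^2$. There are no mixed terms, since $H^2(\Z_2;\widetilde\Z)=0$.

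The quadratic form $q$ makes $\Lambda$ an even lattice, with $(v,v)=2q(v)$. This is the metric $\eta_{IJ}$ of the supergravity, normalized by flux quantization. The coefficient $\varepsilon$ is invisible on orientable manifolds, so we keep both values. We call a background \emph{admissible} if $Y=0$, which is the condition for it to carry a 2--form field.

\section{Orbifold compactification}

Suppose that a fixed plane carries $n_V$ vector multiplets, $n_H$ hypermultiplets and $n_T$ tensor multiplets. The irreducible gravitational anomaly on that plane vanishes if \cite{AK}
\begin{equation}\label{plane}
2(n_H-n_V+29n_T)=243-N ,
\end{equation}
so $N$ must be odd.

The Lagrangian of \cite{AK} has $n_T=0$, and in that case the planes also fix $\kappa$. Together with the bulk zero modes they form a six-dimensional theory with one tensor multiplet, in which hypermultiplets outnumber vector multiplets by 244. The gravitational part of its anomaly polynomial is
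\begin{equation}
\frac{275p_1^2-980p_2}{5760}-245\,\frac{7p_1^2-4p_2}{5760}=-\lambda^2 .
\end{equation}
The Green--Schwarz terms of the two planes add up to a coupling $\kappa'B_2\wedge\lambda$, and $\kappa'$ is an integer by Dirac quantization \cite{MMP}. Cancellation requires $|\kappa\kappa'|=1$. Hence $\kappa=\pm1$ when $n_T=0$.

The remaining conditions of \cite{AK} do not refine the parity of $N$. For example, place on each plane the group $E_7$, four hypermultiplets in the $\mathbf{56}$, and $(61-N)/2$ singlets. Then (\ref{plane}) holds. The traces in the adjoint and in the $\mathbf{56}$ satisfy
\begin{equation}
\mathrm{Tr}F^2=3\,\mathrm{tr}F^2,\qquad \mathrm{Tr}F^4=4\,\mathrm{tr}F^4 .
\end{equation}
The anomaly on each plane is therefore proportional to $\mathrm{tr}R^2\,(\mathrm{tr}R^2-\frac13\mathrm{tr}F^2)$, and the factor $\mathrm{tr}R^2$ is common to both planes. Also $\pi_6(E_7)=0$. These models pass every test of \cite{AK} for all odd $N\le61$.

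\section{Anomaly cancellation}

\subsection{Anomaly analysis}

For a real vector bundle $F$ on $M$, let $\xi(F)\in\mathbb R/\Z$ be the reduced $\eta$-invariant of the Dirac operator on $S\otimes F$. We write $\xi=\xi(1)$, or $\xi[M]$ when the manifold has to be specified. These quantities are bordism invariants and obey $\xi(F\otimes L)=-\xi(F)$; see Appendix A.

A Dirac spinor with values in $S\otimes F$ contributes the phase $\exp(2\pi i\,\xi(F))$ to the anomaly. The gravitino and its ghosts contribute $\xi(T)-2\xi$ \cite[Section 3.2]{FH}. Each of the $N+1$ spinors $\chi,\theta^a$ contributes $\xi(L)=-\xi$. The total is $\exp(2\pi i\A)$, where
\begin{equation}\label{A0}
\A=\xi(T)-(N+3)\,\xi .
\end{equation}
As a check, consider the eleven-dimensional Majorana gravitino on $M\times K3$. The Dirac indices on $K3$ are $2$ without a twist and $-40$ with the tangent bundle. The anomaly is $\frac12[2(\xi(T)-2\xi)-40\xi]$, which is (\ref{A0}) at $N=19$.

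To simplify (\ref{A0}) we use $\Omega_8^{\Pin}\cong\Z_{32}\oplus\Z_2$ \cite{KT} and the following values:
\begin{equation}
\begin{array}{c|ccccc}
 &\xi&\xi(T)&\int x^8&\int w^2&\int w_8(T-L)\\ \hline
\RP^8&1/32&-10/32&1&0&1\\
\HP^2&0&1/2&0&1&1
\end{array}
\end{equation}
On $\RP^8$ one has $\xi=\pm1/32$ \cite{Gilkey}, and we choose the structure with the plus sign. The rest of that row follows from $T+1=9L$. On $\HP^2$ the Dirac index is $0$ and the index twisted by $T$ is $-1$.

The table shows that $\RP^8$ has order 32 and that $\HP^2$ is not a multiple of it. The two manifolds therefore generate the bordism group. It follows that on every $M$
\begin{equation}\label{rel}
16\,\xi=\tfrac12\!\int x^8,\qquad \xi(T)=-10\,\xi+\tfrac12\!\int w^2,\qquad w_8(T-L)=x^8+w^2 .
\end{equation}
The anomaly becomes
\begin{equation}\label{A}
\A=\tfrac12\!\int w^2-(N+13)\,\xi .
\end{equation}

The 2--form cancels this anomaly if and only if $\A=0$ on every admissible background \cite[Sections 2.3 and 2.4]{ST}. This criterion already allows for all counterterms built from the fields of the theory, since such terms do not change the anomaly on closed eight-manifolds.

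\subsection{Gravitational backgrounds}

In this subsection all gauge fluxes vanish. On $\RP^8$ we have $\mu=\lambda(8L)=0$. If $\varepsilon=0$, this manifold is admissible for every $\kappa$, and (\ref{A}) gives
\begin{equation}\label{c32}
N\equiv19\pmod{32}\qquad(\varepsilon=0).
\end{equation}
If $\varepsilon=1$, the Bianchi identity excludes $\RP^8$. We shall replace it by an admissible manifold on which $\xi$ has order 8.

\subsubsection{Projective bundles}

Let $s$ generate $H^4(S^4;\Z)$. Whenever $l\equiv n\pmod2$, there is an oriented rank-four bundle $E$ over $S^4$ with Euler class $ns$ and $\lambda(E)=ls$. Let $P_l$ be the bundle of lines in $E\oplus1$. Its tautological line bundle is $L$, and
\begin{equation}
T-L=E\otimes L+3 .
\end{equation}
Thus $P_l$ is $\Pin$. We fix the structure by orienting the base and choosing a structure on the fibre $\RP^4$.

The bundle $E\oplus1$ is classified by $l\in\pi_4(BSO(5))=\Z$. Taking connected sums of the bases shows that $[P_l]=l\,[P_1]$ in bordism. The cohomology relation $x^5=w_4(E)\,x$ gives $\int x^8=l$ modulo 2. By (\ref{rel}),
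\begin{equation}\label{xiP}
\xi[P_l]=\frac{kl}{32},\qquad k\ \text{a fixed odd integer}.
\end{equation}

Let $K\subset P_l$ be the seven-manifold of lines in $E$. Its tubular neighbourhood $D_K$ is the interval bundle of $L$. The complement of $D_K$ is the disc bundle $D(E)$, on which $L$ is trivial. The two pieces meet along the sphere bundle $S(E)$, which is simply connected. If $W$ is another $\Pin$ manifold with this boundary, the usual cut-and-paste bordism gives
\begin{equation}\label{glue}
[D_K\cup W]=[P_l]+[D(E)\cup W].
\end{equation}

We next compute $\mu$ on $K$. The bundle $E\otimes L$ is pulled back from $S^4\times\RP^\infty$, whose fourth cohomology is $\Z s\oplus\Z_2e^2$. Restricting to the two factors shows that $\lambda(E\otimes L)=ls+e^2$ and that its Euler class is $ns+e^2$. On $K$ the inclusion $L\subset E$ is a nowhere vanishing section of $E\otimes L$. Hence
\begin{equation}\label{onK}
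\mu=ls+e^2,\qquad e^2=ns,\qquad 2ns=0\qquad\text{on }K .
\end{equation}

\subsubsection{Odd $\kappa$}

Take $n=2$ and $l=4$. Then (\ref{onK}) gives $\mu=e^2$ on $D_K$, so $T-5L$ has a string structure there. Since $L$ is trivial on the boundary, this induces a string structure on $S(E)$. The string bordism group in dimension seven vanishes \cite{Giambalvo}, so $S(E)$ bounds a string manifold $W$.

On $M_1=D_K\cup W$ the bundle $T-5L$ is string. Thus $\mu=e^2$, and $M_1$ is admissible for odd $\kappa$ and $\varepsilon=1$. The last term in (\ref{glue}) is a spin manifold, on which $2\xi=0$. Therefore
\begin{equation}
\xi[M_1]\equiv \frac k8\pmod{\tfrac12}.
\end{equation}
Finally $w^2=x^8$, and this class vanishes by (\ref{rel}).

\subsubsection{Even $\kappa$}

Take $n=2\kappa$ and $l=2$. For $\varepsilon=1$, equation (\ref{onK}) gives $Y=2\kappa s+e^2=0$ on $K$. Let $W$ be a second copy of $D_K$. Then $M_2=D_K\cup W$ is the circle bundle of $L\oplus1$ over $K$. Its classes $\mu$ and $e$ are pulled back from $K$, so it is admissible. Moreover $w=0$, since $l$ and $n$ are even.

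The last term in (\ref{glue}) is now $\pm[P_2]$. Twisting the $\Pin$ structure of $W$ by $L$ does not affect the boundary and reverses this sign. We choose the plus sign and obtain
\begin{equation}
\xi[M_2]=2\,\xi[P_2]=\frac k8 .
\end{equation}

On both $M_1$ and $M_2$, the anomaly (\ref{A}) is $N+13$ times an odd multiple of $1/8$. Together with (\ref{c32}), this proves that for all $\kappa$, $\varepsilon$ and $q$ cancellation requires
\begin{equation}\label{c8}
N\equiv3\pmod8 .
\end{equation}

\subsection{Green--Schwarz cancellation with gauge fluxes}

From now on $\kappa$ is odd, which includes the case $n_T=0$ of Section 3. The fermions do not couple to the fluxes. Nevertheless the fluxes matter, because they make more manifolds admissible.

\subsubsection{Relations among flux classes}

The Wu classes of $M$ are $v_2=x^2$ and $v_4=w+x^4$. For any flux classes $a,b,c$, equation (\ref{V}) gives $\Sq^2(abc)=abc(a+b+c)+x^2abc$. This must equal $v_2\,abc$, so modulo 2
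\begin{equation}\label{wu1}
abc\,(a+b+c)=0,\qquad a^2b^2=0 .
\end{equation}
The second relation is the case $c=a$ of the first. In particular $z^2=0$ modulo 2.

On an admissible background, $w=\varepsilon x^4+z$. For $\varepsilon=0$ we get $w^2=0$ and $\A=-(N+13)\xi$. Since $32\xi=0$, condition (\ref{c32}) is then also sufficient.

It remains to treat $\varepsilon=1$. Here $w^2=x^8$ and $v_4=z$. The defining property $v_4u=u^2$, for $u$ of degree four, yields
\begin{equation}\label{wu2}
z\,x^4=x^8,\qquad z\,ab=0
\end{equation}
for all flux classes $a,b$.

\subsubsection{A formula for $8\xi$}

For two flux classes define the virtual bundle
\begin{equation}
F(a,b)=V(a+b)+V(0)-V(a)-V(b).
\end{equation}
With $t=(1+x)^{-1}$, its Stiefel--Whitney class is
\begin{equation}
w(F(a,b))=1+\frac{t^2ab}{(1+ta)(1+tb)} .
\end{equation}
So $F(a,b)$ is spin, with
\begin{equation}\label{w8}
w_4=ab,\qquad w_8=ab\,(x^4+a^2+ab+b^2).
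\end{equation}
We also have $\lambda(F(a,b))=ab$ integrally. Indeed, $p_1$ fixes this class up to a universal multiple of $e^2$, and that multiple is zero because $F(0,0)=0$. By Appendix A, $\xi(F(a,b))=0$.

Write $z=\sum_\alpha a_\alpha b_\alpha$, where $a_\alpha,b_\alpha$ are integer combinations of the $c^I$. Put $F=\sum_\alpha F(a_\alpha,b_\alpha)$ and
\begin{equation}\label{G}
G=\kappa\,(T-L-7)-4(L-1)-F .
\end{equation}
This is a spin bundle of rank zero, and $\lambda(G)=Y=0$. For such a bundle, Appendix A shows that $\xi(G)=\frac12\int w_8(G)$. On the other hand, (\ref{rel}) and $w^2=x^8$ give
\begin{equation}
\xi(G)=\kappa\Big(\!-16\,\xi+\tfrac12\!\int w^2\Big)+8\,\xi=8\,\xi .
\end{equation}
Comparing the two expressions, we find $16\xi=0$. By (\ref{rel}) and (\ref{wu2}) this implies
\begin{equation}\label{zero}
x^8=w^2=zx^4=w_8(T-L)=0 .
\end{equation}

The classes $w_i(G)$ vanish for $0<i<8$. In degree eight, (\ref{G}) therefore gives
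\begin{equation}
w_8(T-L)+\tbinom{\kappa}{2}w^2=w_8(G)+w_8(F)+x^4z ,
\end{equation}
so that $w_8(G)=w_8(F)$. Using (\ref{w8}), (\ref{wu1}) and (\ref{zero}), we arrive at
\begin{equation}\label{Phi}
8\,\xi=\tfrac12\!\int\Phi,\qquad
\Phi=\sum_{\alpha<\beta}a_\alpha b_\alpha a_\beta b_\beta+\sum_\alpha a_\alpha b_\alpha(a_\alpha+b_\alpha)^2 .
\end{equation}
A pair of identical terms in $z$ contributes nothing to $\Phi$. We may therefore compute $\Phi$ from any decomposition of $q$ that is valid modulo 2.

Since $w^2=0$ and $16\xi=0$, the anomaly on an admissible background is
\begin{equation}\label{Afinal}
\A=\begin{cases}0,& N\equiv3\pmod{16},\\[2pt] \frac12\int\Phi,& N\equiv11\pmod{16}.\end{cases}
\end{equation}

\subsection{The flux lattice}

We must now decide for which $q$ the number $\int\Phi$ always vanishes. In suitable coordinates, a quadratic form over $\Z_2$ is a sum of products $a_ib_i$ of independent variables, possibly with one further term $c^2$ or $c^2+cd+d^2$. Consequently one of two things happens.
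\begin{enumerate}
\item[(i)] The form is a sum of at most two products of linear forms.
\item[(ii)] Its restriction to some four-dimensional subspace is
\begin{equation}
q_0=ab+c^2+cd+d^2 .
\end{equation}
\end{enumerate}
Indeed, $c^2+cd+d^2=c(c+d)+d\cdot d$ falls under (i). Every normal form not covered by (i) contains $q_0$, or $a_1b_1+a_2b_2+c^2$, or $a_1b_1+a_2b_2+a_3b_3$. The last two restrict to $q_0$ on setting $c=a_2+b_2$ and $a_3=b_3=a_2+b_2$, respectively.

\subsubsection{Case (i)}

Here $z\equiv ab+cd$ modulo 2, and
\begin{equation}
\Phi=abcd+ab(a+b)^2+cd(c+d)^2 .
\end{equation}
By (\ref{wu2}), the products of $z$ with $ab$, $(a+b)^2$ and $(c+d)^2$ vanish. This turns $\Phi$ into $cd(a+b)^2+ab(c+d)^2$. Applying (\ref{wu1}) four times, we also find
\begin{equation}
z\,(a+b)(c+d)=abc^2+abd^2+a^2cd+b^2cd .
\end{equation}
The right side is $\Phi$, and the left side vanishes by (\ref{wu2}). Thus $\Phi=0$ on every admissible background.

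\subsubsection{Case (ii)}

Choose four vectors of $\Lambda$ that span the subspace modulo 2, and turn on fluxes $a,b,c,d$ along these vectors only. Inserting the pairs $(a,b)$, $(c,c+d)$ and $(d,d)$ in (\ref{Phi}) gives
\begin{equation}\label{Phi2}
\Phi=ab(c^2+cd+d^2)+ab(a+b)^2=a^3b+ab^3 ,
\end{equation}
where we used $z\,ab=a^2b^2=0$. We now construct an admissible background on which this is nonzero.

Appendix B provides a closed oriented four-manifold $X$ with classes $y_1,\dots,y_4\in H^1(X;\Z_2)$ such that
\begin{equation}\label{X}
w_2(X)=q_0(y_1,y_2,y_3,y_4),\qquad \int_X(y_1^3y_2+y_1y_2^3)=1 .
\end{equation}
Let $E$ now denote the rank-five normal bundle of an embedding $X\subset\mathbb R^9$, and let $M_3$ be its bundle of lines. The tautological bundle is again $L$, and
\begin{equation}
T-L=4L+U+3,\qquad U=(E-5)\otimes(L-1).
\end{equation}
We have $w_2(E)=w_2(X)$ and $w_3(E)=\Sq^1w_2(X)=0$, the latter because $X$ is an oriented four-manifold. Hence
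\begin{equation}
w(U)=\frac{1+t^2w_2(E)+t^4w_4(E)}{1+w_2(E)+w_4(E)}=1+x^2w_2(X)+\dots,
\end{equation}
where the dots have degree above four. So $M_3$ is $\Pin$, and $\mu=e^2+\lambda(U)$.

Let $L_i$ be the real line bundle with class $y_i$. We take $a,b,c,d$ to be the Euler classes of $L_i\oplus(L_i\otimes L)$ for $i=1,\dots,4$. Their reductions modulo 2 are $y_i^2+xy_i$.

Both $\lambda(U)$ and $z$ are pulled back from $X\times\RP^\infty$, and both vanish on $X\times\{\mathrm{pt}\}$. For $z$ this holds because the fluxes are torsion there, while $H^4(X;\Z)$ is torsion-free. In particular $q_0(y)^2=0$, and so modulo 2
\begin{equation}
z=q_0(y)^2+x\,\Sq^1q_0(y)+x^2q_0(y)=x^2w_2(X)=w_4(U).
\end{equation}
By the K\"unneth formula, the classes in $H^4(X\times\RP^\infty;\Z)$ that vanish on $X\times\{\mathrm{pt}\}$ form a direct summand killed by 2. Reduction modulo 2 is injective on such a summand. Hence $\lambda(U)=z$ and $2z=0$, which gives
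\begin{equation}
Y=\kappa(e^2+z)+e^2-z=0 .
\end{equation}
The background is therefore admissible. Terms of degree above four in the $y_i$ vanish, so (\ref{Phi2}) and (\ref{X}) yield
\begin{equation}
\int_{M_3}\Phi=\int_{M_3}x^4\,(y_1^3y_2+y_1y_2^3)=1 .
\end{equation}
In case (ii) the theories with $N\equiv11\pmod{16}$ are thus anomalous.

\section{The complete cancellation conditions}

Case (i) holds exactly when $q$ vanishes modulo 2 on a subspace of $\Lambda/2\Lambda$ of codimension at most two. Equivalently, $\Lambda$ has a sublattice of index at most four on which $q$ is even. We can now state the result in full.

\medskip
\noindent{\em Consider the 2--form theory with $N$ vector multiplets and Bianchi class (\ref{Y}).
\begin{enumerate}
\item For every $\kappa$, $\varepsilon$ and $q$, the reflection anomaly can cancel only if $N\equiv3\pmod8$.
\item For odd $\kappa$, it cancels on all backgrounds with $U(1)^{N+3}$ fluxes if and only if one of the following holds:
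\begin{enumerate}
\item $\varepsilon=0$ and $N\equiv19\pmod{32}$;
\item $\varepsilon=1$ and $N\equiv3\pmod{16}$;
\item $\varepsilon=1$, $N\equiv11\pmod{16}$, and $\Lambda$ has a sublattice of index at most four on which $q$ is even.
\end{enumerate}
\end{enumerate}}
\medskip

Since the anomaly lives in the bulk, no choice of boundary multiplets affects these conditions. Three quarters of the odd values of $N$ are excluded. Among the $E_7$ models of Section 3 with $N\le19$, only $N=3,11,19$ remain, with $29$, $25$ and $21$ singlets on each plane.

The first statement has two immediate extensions. Suppose, as in \cite{PSS}, that $n_+$ vector multiplets contain even vectors and $n_-$ contain odd ones. The gauginos of the even vectors take values in $S$ and contribute $+\xi$. Section 4.2 then applies with $N$ replaced by $n_--n_+$. For any gauging that respects the reflection, abelian or not, we therefore need
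\begin{equation}\label{even}
n_--n_+\equiv3\pmod8 .
\end{equation}
The second extension concerns $\kappa=0$. There $\HP^2$ is admissible and has $\A=\frac12$, so the supergravity fields alone never suffice. The same happens in eight dimensions, where Lee and Yonekura \cite{LY} remove the anomaly with a $\Z_2$ 3--form field that trivializes $w_4$. For $\kappa=0$ our manifold $M_2$ has $w=0$ and $e^2=0$. Condition (\ref{c8}) therefore survives the addition of this field.

String theory provides several checks. The value $N=19$ is realized by M-theory on $K3$. The values $N=11$ and $N=3$ are realized by torus reductions of the nine-dimensional theories of rank 9 and 1, whose parity symmetry is described in \cite{MV}.

For $N=11$, condition 2(c) is very restrictive. A sublattice on which $q$ is even has the form $\Lambda'(2)$, where $\Lambda'$ is an even lattice and the argument denotes a rescaling of the metric. Its rank is 14 and its index is at most four, so
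\begin{equation}
2^{10}\ \text{divides}\ \det\Lambda .
\end{equation}
In particular, the unimodular lattice $II_{11,3}$ is excluded. The CHL string on $T^3$ has \cite{Mikhailov,BLM}
\begin{equation}
\Lambda=II_{1,1}\oplus II_{1,1}\oplus II_{1,1}(2)\oplus E_8(2).
\end{equation}
Here $q\equiv ab+cd$ modulo 2 and $|\det\Lambda|=2^{10}$. The CHL lattice thus satisfies 2(c) with the smallest possible determinant.

The string vacua with $N=7$ and $N=5$ violate (\ref{c8}), so they should not possess a reflection under which every vector is odd. This agrees with their construction \cite{triples}. They are heterotic compactifications on $T^3$ in which the two $E_8$ factors have Chern--Simons invariants $\pm\frac13$ or $\pm\frac14$. Inverting $T^3$ reverses these invariants, and one must exchange the two factors to restore them. The exchange gives $(n_-,n_+)=(5,2)$ and $(4,1)$, and both satisfy (\ref{even}).

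\section{Conclusions}

We have shown that the $\mathbf S^1/\Z_2$ orbifold of seven-dimensional supergravity is subject to an anomaly that the fixed planes do not detect. It strengthens the requirement that $N$ be odd \cite{AK,MV} to $N\equiv3\pmod8$. For the Bianchi identity of \cite{AK} we have determined exactly when it cancels. Combined with the bound $N\le19$, the result leaves three ranks, each realized in string theory. At rank 11 it also forces a lattice structure of the kind found in the CHL string.

The scope of these statements is set by our assumptions. They do not exclude a seven-dimensional theory that lacks the reflection symmetry, nor boundary conditions that do not come from an orbifold. An additional topological sector could also change the conditions. Our sufficiency statement concerns the abelian bulk theory, without duality twists. We have not analysed the global anomalies of the coupled bulk and boundary system on general manifolds with boundary. That problem, and the extension to non-abelian bulk bundles, may restrict the surviving models further.

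\appendix

\section{Conventions and $\eta$-invariants}

An integer $m$ in a sum of bundles denotes the trivial bundle of rank $m$. Integrals of classes modulo 2 lie in $\Z_2$, so $\frac12\int$ takes values in $\mathbb R/\Z$. The class $\lambda$ is additive, reduces to $w_4$, and does not depend on the choice of spin structure. A string structure on a spin bundle is a trivialization of $\lambda$.

The pinor bundle $S$ is real of rank 16. The gamma matrices $\gamma^m$ and their product $\bar\gamma$, which satisfies $\bar\gamma^2=1$, map $S$ to $S\otimes L$. Thus $D_F=\bar\gamma\gamma^m\nabla_m$ is a real self-adjoint operator on $S\otimes F$, and we set
\begin{equation}
\xi(F)=\tfrac12\big(\eta(D_F)+\dim\ker D_F\big)\pmod 1 .
\end{equation}
This is additive in $F$ and depends only on the $\Pin$ bordism class of the pair $(M,F)$ \cite{Gilkey,Stolz}. On a spin manifold it equals half the index of the twisted Dirac operator. Twisting the $\Pin$ structure by $L$ gives the inverse bordism class. We need three further properties.

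First, $\bar\gamma$ identifies $D_{F\otimes L}$ with $-D_F$. Hence $\xi(F\otimes L)=-\xi(F)$.

Second, $\xi(V(c))=0$. Rotation by a right angle is a parallel map $J:V(c)\to V(c)\otimes L$. The real operator $\bar\gamma\otimes J$ acts on $S\otimes V(c)$, squares to $-1$ and anticommutes with the Dirac operator. The spectrum is therefore symmetric, and the kernel has even dimension.

Third, if $G$ is a virtual spin bundle of rank zero with $\lambda(G)=0$, then
\begin{equation}\label{string}
\xi(G)=\tfrac12\!\int w_8(G).
\end{equation}
We may take $M$ connected. Since $B\mathrm{String}$ is 7-connected, $G$ is trivial outside a ball. The pair $(M,G)$ is then the connected sum of $(M,0)$ and $(S^8,mG_0)$, where $m\in\Z$ and $G_0$ generates $\widetilde{KO}(S^8)$. The generator is the reduced class of the octonionic Hopf bundle, which has Dirac index $\pm1$ and $w_8\ne0$. Both sides of (\ref{string}) thus equal $m/2$.

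\section{The four-manifold $X$}

We prove that (\ref{X}) has a solution, following the method of Teichner \cite{Teichner}. Let $B=(\RP^\infty)^4$, so that $H^*(B;\Z_2)=\Z_2[y_1,\dots,y_4]$, and let
\begin{equation}
q_0=y_1y_2+y_3^2+y_3y_4+y_4^2 .
\end{equation}
Consider oriented manifolds with a map to $B$ and an identification of $w_2$ with $q_0$. Their bordism groups are computed by a spectral sequence with $E^2_{p,r}=H_p(B;\Omega_r^{\rm Spin})$. The differential $d_2$ leaving the row $r=1$ is dual to $u\mapsto\Sq^2u+q_0u$. The one leaving the row $r=0$ is the same map preceded by reduction modulo 2 \cite{Teichner}.

A class in $H_4(B;\Z)$ is represented by such a manifold if it survives $d_2$, $d_3$ and $d_4$. The target of $d_4$ vanishes because $\Omega_3^{\rm Spin}=0$. The target of $d_3$ is dual to the kernel of multiplication by $q_0$ on $H^1(B;\Z_2)$, which also vanishes. Only $d_2$ has to be checked.

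Let $h\in H_4(B;\Z_2)$ take the value 1 on the five monomials
\begin{equation}
y_1^3y_2,\qquad y_1y_3^3,\qquad y_1y_4^3,\qquad y_1^2y_3y_4,\qquad y_1y_3^2y_4 ,
\end{equation}
and the value 0 on all others. The only cubic monomial whose $\Sq^1$ meets this list is $y_1y_3y_4$, and it does so twice. So $h$ annihilates the image of $\Sq^1$. Since $H_3(B;\Z)$ is killed by 2, the class $h$ has an integral lift.

The list contains no squares, so $h(u^2)=0$ for every $u$ of degree two. For a quadratic monomial $u$, the product $q_0u$ meets the list only if $u$ is $y_1^2$, $y_1y_3$ or $y_1y_4$, and in each case it does so twice. Hence $h(u^2+q_0u)=0$ for all $u$, and the lift of $h$ survives. A manifold $X$ representing it has $w_2(X)=q_0$ and
\begin{equation}
\int_X(y_1^3y_2+y_1y_2^3)=h(y_1^3y_2+y_1y_2^3)=1 ,
\end{equation}
as required.

\end{document}
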